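\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\scen}{\mathcal{S}_k}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\Pr}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\imp}{\operatorname{imp}}

\title{Approximating Maximum Robust Flow with a Constant Number of Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Maximum Robust Flow}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Maximum Robust Flow} (MRF), a planner routes flow along $s$-$t$-paths of a capacitated digraph, an adversary deletes $k$ arcs, and the planner keeps the flow on the paths that remain intact.
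The problem was recently shown to be NP-hard for every constant $k\ge 2$~\cite{Mat25}.
Its approximability for constant $k$ has been open: the best known guarantee is roughly $4/k$, and no approximation ratio below $1$ had been ruled out.
We show that the existence of an approximation scheme depends on how the error is measured:
(1)~For all fixed $k$ and $\eps>0$, a randomized polynomial-time algorithm finds a flow whose robust value misses the optimum by at most an $\eps$-fraction of the flow that an optimal solution sends.
This is a randomized PTAS whenever a constant fraction of that flow survives.
(2)~For every sufficiently large constant $k$, it is NP-hard to approximate MRF within some absolute constant factor.
Both results also apply to the value of \textsc{Randomized Network Interdiction}.
\end{abstract}

\section{Introduction}

A network operator often has to commit to a routing before knowing which links will fail.
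\textsc{Maximum Robust Flow} (MRF), introduced by Aneja, Chandrasekaran, and Nair~\cite{ACN01}, is the basic worst-case model of this situation.
An instance consists of a digraph $D=(V,A)$ with positive rational capacities~$u$, terminals $s,t\in V$, and a budget $k\in\mathbb{N}$.
Let $\paths$ be the set of $s$-$t$-paths.
For $x\in\mathbb{R}_+^{\paths}$ we write $|x|:=\sum_P x_P$ and $x[a]:=\sum_{P\ni a}x_P$, and we let $X$ be the set of those $x$ with $x[a]\le u_a$ for all $a\in A$.
An interdictor deletes a set from $\scen:=\{S\subseteq A:|S|\le k\}$, so the \emph{robust value} of $x$ is
\[
\val(x):=\min_{S\in\scen}\ \sum_{P\in\paths:\,P\cap S=\emptyset}x_P .
\]
The task is to compute $\OPT:=\max_{x\in X}\val(x)$ and a flow attaining it.
In \textsc{Randomized Network Interdiction} (RNI), the interdictor first commits to a distribution over $\scen$, and the planner then maximizes the expected surviving flow.
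The value of RNI also equals $\OPT$~\cite{BNO16}.

In this paper, we ask how well $\OPT$ can be approximated when $k$ is a constant, which is the natural regime for protection against a few simultaneous failures.

\subsection{Previous results on the approximability of MRF/RNI}

MRF is polynomial for $k=1$~\cite{ACN01} and NP-hard when $k$ is part of the input~\cite{DM20}.
The pricing problem of its path LP is NP-hard already for $k=2$~\cite{DC07}.
Matuschke~\cite{Mat25} recently proved that MRF itself is NP-hard for every constant $k\ge2$.

Bertsimas, Nasrabadi, and Stiller~\cite{BNS13} proposed to bound the loss by $k$ times the largest flow on an arc and to optimize the resulting compact LP.
This is nearly optimal if only a small fraction of the flow is lost.
Bertsimas, Nasrabadi, and Orlin~\cite{BNO16} determined the worst-case ratio of this LP to be $\frac{k+1}{k+1+\lfloor k/2\rfloor\lceil k/2\rceil}$.
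A method based on multiroute flows achieves $\frac1{k+1}$~\cite{BSHI16}.
To our knowledge, no better guarantee is known for any fixed $k\ge2$.

The known inapproximability results for related problems do not transfer.
The one in~\cite{DM20} for $k=2$ requires integral flows.
The one for deterministic \textsc{Network Interdiction}~\cite{CZ17} requires a growing budget, because that problem can be solved by enumeration for constant $k$.
The approximability of MRF/RNI is the first open question posed in~\cite{Mat25}.

\subsection{Our contribution}

\subsubsection*{Results for constant budgets.}
Our first result is an approximation scheme whose error is measured against the amount of flow sent.

\begin{theorem}\label{thm:scheme}
For all fixed $k\in\mathbb{N}$ and $\eps>0$, there is a randomized polynomial-time algorithm that, with probability at least $2/3$, returns a flow $x\in X$ with
\[
\val(x)\ \ge\ \val(x^\star)-\eps\,|x^\star|\qquad\text{for all }x^\star\in X .
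\]
\end{theorem}

For fixed $k$, this is a randomized PTAS on every class of instances that have an optimal flow $x^\star$ with $|x^\star|=O(\OPT)$.
One such class is given by the instances whose largest and smallest capacities $u_{\max},u_{\min}$ have a bounded ratio.
Indeed, $|x^\star|\le\OPT+ku_{\max}$, and if $\OPT>0$, then there are $k+1$ arc-disjoint paths and hence $\OPT\ge u_{\min}$.

Our second result shows that the error term cannot be improved to $\eps\cdot\OPT$ in general, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\begin{theorem}\label{thm:hard}
There are constants $k_0\in\mathbb{N}$ and $\eps_0>0$ such that, for every fixed $k\ge k_0$, it is NP-hard to approximate the value of MRF/RNI with budget $k$ within a factor of $1-\eps_0$.
\end{theorem}

Together, the two theorems locate the obstacle to a PTAS: it lies in instances where the planner must send far more flow than can survive.

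\subsubsection*{Technical overview: the algorithm.}
We view a flow of value $1$ as a random path.
A Sherali--Adams relaxation~\cite{SA90} describes a bounded number of features of this path at a time.
We have to turn this description into an actual random path that avoids \emph{every} set $S\in\scen$ with nearly the promised probability.
Correlation rounding~\cite{BRS11,RT12} controls only an average set, and long-range correlations cannot all be preserved.
We deal with this in three steps.
\begin{enumerate}
\item Using an $\eps$-fraction of the capacities for shortcuts, we reduce to the case that all relevant arcs lie along a linear layout whose cuts carry a bounded amount of flow (Section~\ref{sec:layout}). This is similar in spirit to treewidth reduction~\cite{MOR13}.
\item We decompose the layout into a hierarchy of bounded depth, such that distant blocks are nearly independent given a bounded amount of shared information (Section~\ref{sec:rounding}). This step borrows portals~\cite{Aro98}, shifting~\cite{Bak94}, and the idea behind factorization forests~\cite{Sim90}.
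\item We show that this independence does no harm. By an energy-increment argument, reminiscent of stable regularity~\cite{MS14}, the rounded path treats each $S$ approximately as the relaxation treats some mixture of \emph{other} sets in $\scen$. The relaxation is robust against all of these.
\end{enumerate}

\subsubsection*{Technical overview: the hardness.}
If two rare events are independent, then the flow that realizes both is proportional to a product of two small numbers.
Sums of such products can compare logarithmically many identifiers with a constant gap.
In Section~\ref{sec:game} we use this to encode gap $3$-coloring into an auxiliary \emph{gate game}.
In Section~\ref{sec:simulation} we simulate the game by an MRF instance with constant budget.
As in~\cite{Mat25}, we steer the interdictor by letting unwanted pairs of arcs share flow.
Our construction has to do so robustly, since near-optimal flows must be controlled as well.

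\subsection{Notation}

Let $[n]:=\{1,\dots,n\}$.
Paths are simple and are identified with their arc sets, and sets are identified with their incidence vectors.
For a vector $g$ on the arcs, $g(A')$ is its sum over $A'$, and its \emph{boundary} $\partial g$ assigns to each node the inflow minus the outflow.
A \emph{unit flow} is a vector $g\ge0$ with $\partial g=\chi_t-\chi_s$.
To \emph{draw a path from} $g$, we decompose $g$ into paths and cycles and choose a path according to its weight.
The chosen path contains each arc $a$ with probability at most $g(a)$.
For $U\subseteq V$, the set $\delta^+(U)$ contains the arcs leaving $U$, and $\delta(U)$ those leaving or entering it.

\section{Reducing MRF to rounding along a layout}\label{sec:layout}

Fix $k$ and $\eps\in(0,1/2]$.
For rational $\rho\in[0,1]$, let $\mathcal{R}_\rho$ be the set of vectors $(x[a])_{a\in A}$ with $x\in\mathbb{R}_+^\paths$, $|x|=1$, and $\val(x)\ge\rho$.
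A \emph{refutation} of a unit flow $f$ is a linear inequality that is valid for $\mathcal{R}_\rho$ and violated by $f$, and whose encoding length is polynomial in the encoding lengths of $D$ and $\rho$.

A \emph{layout} is an ordered partition $(V_1,\dots,V_n)$ of $V$.
Its \emph{width} for $f$ is $\max_i f(\delta(V_1\cup\dots\cup V_i))$.
An arc is \emph{tracked} if its ends lie in different classes.
In this section we derive Theorem~\ref{thm:scheme} from the following result, which is proved in Section~\ref{sec:rounding}.

\begin{theorem}\label{thm:rounding}
For every fixed $B\ge1$, there is a randomized polynomial-time algorithm with the following behavior.
Its input is $\rho$, a unit flow $f$, a layout of width at most $B$ with tracked arcs $T$, and weights $\zeta\in\mathbb{Q}_+^A$ with $\zeta(A)\le1$.
It either finds a refutation of $f$, or it returns a random path $Q\in\paths$ and a random set $C\subseteq T$ such that
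\begin{enumerate}
\item[(i)] $\Pr[a\in Q]\le f(a)$ for all $a\in A$,
\item[(ii)] $\Pr[C\cap S\ne\emptyset]\le1-\rho+\eps$ for all $S\in\scen$,
\item[(iii)] $\E\,\zeta\big((Q\cap T)\setminus C\big)\le\eps$.
\end{enumerate}
\end{theorem}

\subsubsection*{Constructing a layout.}
Every path can be shortcut through the capacities $\eps f$, except where it crosses a chain of small cuts.

\begin{lemma}\label{lem:shortcut}
Given a unit flow $f$ and $Q\in\paths$, we can compute a set $Q'\subseteq Q$, a unit flow $\varphi\le Q'+\eps f$, and a chain of node sets $U$ with $f(\delta(U))\le2/\eps$, such that every arc of $Q'$ leaves some member of the chain.
\end{lemma}

\begin{proof}
Among all $g$ with $0\le g\le Q$ for which there is a unit flow $\varphi\le g+\eps f$, choose one with minimum $g(A)$, and let $Q'$ be its support.
Call an $s$-$t$-cut \emph{tight} if it has capacity $1$ under $g+\eps f$.
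By minimality, every arc of $Q'$ leaves a tight cut.
A tight cut $U$ satisfies $f(\delta(U))\le 2f(\delta^+(U))\le2/\eps$.
Tight cuts are minimum cuts, so they are closed under union and intersection, and a maximal chain $U_1\subset\dots\subset U_q$ of them can be read off the residual graph~\cite{PQ80}.
Put $U_0:=\emptyset$ and $U_{q+1}:=V$.

Suppose that $a\in Q'$ leaves the tight cut $U$ but no $U_i$.
As $\varphi$ saturates $a$, this arc enters no tight cut.
Thus both of its ends lie in one set $U_{i+1}\setminus U_i$.
Then $U_i\cup(U\cap U_{i+1})$ is a tight cut strictly between $U_i$ and $U_{i+1}$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:onepath}
Given $\rho$, $\zeta$, and a unit flow $f\le1$, a randomized polynomial-time algorithm returns either a refutation of $f$ or a path $Q$ and a set $C\subseteq A$.
Setting $Q=C=\emptyset$ in the former case, we have, for all $a\in A$ and $S\in\scen$,
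\[
\Pr[a\in Q]\le(1+\eps)f(a),\quad \Pr[C\cap S\neq\emptyset]\le1-\rho+\eps,\quad \E\,\zeta(Q\setminus C)\le3\eps .
\]
\end{lemma}

\begin{proof}
Start with the layout $(V)$ and perform $R:=\lceil1/\eps\rceil$ rounds.
In round~$i$, let $T_i$ be the set of tracked arcs.
Apply Theorem~\ref{thm:rounding} to obtain $Q_i,C_i$, and apply Lemma~\ref{lem:shortcut} to $Q_i$ to obtain $Q_i'$, $\varphi_i$, and a chain.
The new layout orders the nodes first by this chain and then by the old layout.
Each new prefix has the form $U_l\cup(U_{l+1}\cap U')$ with an old prefix $U'$, so the width grows by at most $4/\eps$.
Hence $B=4R/\eps$ suffices.
Moreover, $T_{i+1}\supseteq T_i\cup Q_i'$.

If some round finds a refutation, we return it and regard the sets of this and all later rounds as empty.
Otherwise, we choose $j\in[R]$ uniformly, draw $Q$ from $\varphi_j$, and let $C:=C_j$.
The first two claims follow from (i) and (ii).
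For the third, note that
\[
\Pr[a\in Q\setminus C]\le\eps f(a)+\Pr[a\in(Q_j\cap T_j)\setminus C_j]+\Pr[a\in Q_j'\setminus T_j].
\]
The last term is at most $1/R$, since $a\in Q_i'\setminus T_i$ holds for at most one $i$.
Multiply by $\zeta(a)$, sum over $a$, and use (iii). \qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:scheme}.}
We first turn a unit flow $f\le1$ into either a refutation or a robust flow, using multiplicative weights~\cite{AHK12}.
Call Lemma~\ref{lem:onepath} $\tau$ times, stopping at a refutation, and let $(Q_i,C_i)$ be the outcomes.
In call $i$, let $\zeta_i$ be the probability vector proportional to $(1+\eps)^{n_a}$, where $n_a$ counts the earlier calls $i'$ with $a\in Q_{i'}\setminus C_{i'}$.
For a large enough polynomial $\tau$, the Azuma--Hoeffding inequality and a union bound show that, except with exponentially small probability,
\begin{itemize}
\item every arc $a$ lies on at most $((1+\eps)f(a)+\eps/|A|)\tau$ of the paths $Q_i$,
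\item every $S\in\scen$ meets at most $(1-\rho+2\eps)\tau$ of the sets $C_i$,
\item $\sum_i\zeta_i(Q_i\setminus C_i)\le4\eps\tau$.
\end{itemize}
The final counters satisfy $(1+\eps)^{n_a}\le|A|\prod_i(1+\eps\zeta_i(Q_i\setminus C_i))\le|A|e^{4\eps^2\tau}$, and hence $n_a\le6\eps\tau$ for large $\tau$.
If no refutation occurs, then sending $1/\tau$ along each $Q_i$ therefore gives robust value at least $\rho-(2+6k)\eps$.
Divide this flow by $1+\eps$ and delete flow until each arc $a$ carries at most $f(a)$.
At most $\eps$ is deleted, so the result has robust value at least $\rho-(4+6k)\eps$.

Next we search for $f$ by the round-or-cut method~\cite{CFLP00}.
Given $\theta>0$ and $\rho$, run the ellipsoid method~\cite{GLS} on the polyhedron of unit flows $f\le\min\{u/\theta,1\}$ that satisfy all possible refuting inequalities.
We use the above procedure as separation oracle and stop as soon as it returns a flow.
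If some point of $\mathcal{R}_\rho$ is bounded by $u/\theta$, then the polyhedron is nonempty, so this happens after polynomially many steps.
Multiplying the flow by $\theta$ gives an element of $X$.

Finally, let $\eps':=(6+6k)\eps$, and let $x^\star\in X$ maximize $\val(x^\star)-\eps'|x^\star|$.
If the maximum is $0$, then any flow will do.
Otherwise $|x^\star|\ge u_{\min}$, as we could scale $x^\star$ up.
We try all $\theta=(1+\eps)^iu_{\min}\le u(A)$ and all multiples $\rho\in[0,1]$ of $\eps$, evaluate the resulting flows by enumerating $\scen$, and keep the best.
One pair satisfies $\theta\le|x^\star|<(1+\eps)\theta$ and $\rho\le\val(x^\star)/|x^\star|<\rho+\eps$.
With high probability, it yields robust value at least $\theta(\rho-(4+6k)\eps)\ge\val(x^\star)-\eps'|x^\star|$.
Rescaling $\eps$ completes the proof. \qed

\section{Rounding along a layout}\label{sec:rounding}

We now prove Theorem~\ref{thm:rounding}.
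We call a quantity \emph{bounded} if it has an upper bound that depends only on $k$, $B$, and $\eps$.
We use the constants
\begin{gather*}
\gamma:=\frac1{\lceil 11k/\eps\rceil},\quad d:=\lfloor B/\gamma\rfloor+1,\quad m:=\lceil d(4B+2)/\gamma\rceil,\quad \Lambda:=\lceil dB/\gamma\rceil,\\
w:=3^{6m+2}+1,\quad H:=w/\gamma^2,\quad M:=dH/\gamma,\quad N:=12/\gamma^2 .
\end{gather*}

Subdivide every arc twice and let its middle third take over its name.
For an untracked arc, both new nodes join the class of its ends.
For a tracked arc, they form a new class, which is inserted directly behind the earlier of the classes of its ends.
Number the classes $1,\dots,n$ and call these numbers \emph{positions}.
Now each arc of $T$ lies within a single position, and no two of them share a position.
For an interval $I$ of positions, let $T(I)$ be the set of arcs of $T$ located in~$I$.
Let $\Gamma_p$ be the set of arcs that join a position $\le p$ and a position $>p$, in either direction.
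By construction, $f(\Gamma_p)\le B$ for all $p$.

\subsection{Cutting a path into pieces}

All objects defined in this subsection are functions of an $s$-$t$-path $P$.
Let $O_p\in\{0,1\}$ indicate the \emph{overflow} event $P(\Gamma_p)>\Lambda$.
A \emph{pass} through an interval $I$ is a maximal subpath of $P$ whose nodes all lie in $I$.

\subsubsection*{Pieces.}
A \emph{frame} is a pair $F=(I,J)$, where $I$ is an interval and $J$ consists of the ends of at most $m$ arcs of $T(I)$.
We call the nodes of $J$ \emph{portals}.
The pair $([n],\{s,t\})$ also counts as a frame, and $P$ is a \emph{piece} with this frame.
If $\Pi$ is a piece with frame $(W,J_\Pi)$ and $F=(I,J)$ is a frame with $I\subseteq W$, then
\[
\Pi|F:=\text{the union of all subpaths of $\Pi$ that stay in $I$ and have both ends in $J$}
\]
is a piece with frame $F$.
We only consider pieces obtained by at most $d$ such restrictions.
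By induction, each pass through $W$ contains at most one maximal subpath of $\Pi$, and $\partial\Pi\in\{0,\pm1\}^V$ is supported on $J_\Pi$.
Let $\sigma(\Pi,F)\in\{0,1\}$ indicate that $\Pi$ \emph{skips} $F$, that is, some subpath of $\Pi$ avoids $J$ and has one end to the left and one end to the right of $I$.

\subsubsection*{Left parts.}
Suppose that $W=(p_0,p_q]$ is divided into \emph{windows} $W_i=(p_{i-1},p_i]$, each with a set $J_i$ of at most $4m+2$ nodes located in $W_i$.
Let $p_i^+$ be the smallest $p\ge p_i$ with $O_p=0$, and let $\Pi_{\le p}$ consist of the arcs of $\Pi$ that have an end at a position $\le p$.
We define the \emph{left parts} $L_0:=\emptyset$, $L_q:=\Pi$, and, for $0<i<q$:
\begin{itemize}
\item If $O_{p_i}=1$, let $L_i:=\Pi_{\le p_i^+}$.
\item Otherwise, split $\Pi$ into \emph{segments} at all nodes in $J_{i+1}$ and at all nodes with position $>p_{i+1}$. Let $L_i$ be the union of the segments that contain a node with position $\le p_i$.
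\end{itemize}
Let $Y_i:=\partial L_i$.
We call $Y_i$ \emph{regular} if it is supported on $J_\Pi\cup J_{i+1}$, where $J_{q+1}:=\emptyset$.
Let $\bar Y_i:=Y_i$ if $Y_i$ is regular, and $\bar Y_i:=\ast$ otherwise.
Then $\bar Y_i$ takes at most $w$ values.

\begin{lemma}\label{lem:facts}
Each $Y_i\in\{0,\pm1\}^V$ has at most $2m+2\Lambda$ nonzero entries.
Moreover, the following relations hold for every path $P$.
\begin{enumerate}
\item[(P1)] $\partial P=\chi_t-\chi_s$, \ $\Pi\le P$, \ $L_{i-1}\le L_i$, \ and $\Lambda O_p\le P(\Gamma_p)$.
\item[(P2)] $(\Pi|(I,J))(a)\le L_i(a)-L_{i-1}(a)+O_{p_{i-1}}$ for all arcs $a$ if $I\subseteq W_i$ and $J\subseteq J_i$. The same upper bound holds for $\Pi(a)$ if both ends of $a$ lie in $J_i$.
\item[(P3)] $\mathbf{1}[Y_i\text{ is irregular}]\le O_{p_i}+\sigma(\Pi,(W_{i+1},J))$ for $0<i<q$ and $J\subseteq J_{i+1}$.
\item[(P4)] $(\Pi|F)(\Gamma_p)+\sigma(\Pi,F)\le\Pi(\Gamma_p)$ for $F=(I,J)$ and $p\in I$. If $I$ contains the last position of $W$, then $\sigma(\Pi,F)=0$.
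\item[(P5)] Let $I=(p,p']\subseteq W$ and $a_0,\dots,a_m\in T(I)$, and let $F_j$ be the frame on $I$ defined by the arcs $a_l$ with $l\ne j$. Then
\[\textstyle\sum_{j=0}^m\big(\Pi(a_j)-(\Pi|F_j)(a_j)\big)\le2\big(1+P(\Gamma_p)+P(\Gamma_{p'})\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<i<q$, and consider a node in the support of $Y_i$ outside $J_\Pi$.
In the overflow case, it is the right end of an arc of $P\cap\Gamma_{p_i^+}$.
Otherwise it is a splitting node at the end of a selected segment, and this segment contains an arc of $P\cap\Gamma_{p_i}$.
There are at most $2\Lambda$ such nodes.
If there is no overflow and such a node is not in $J_{i+1}$, then it lies to the right of $W_{i+1}$, and its segment contains a skipping subpath.
This proves the first claim and (P3).

In both cases, $\Pi_{\le p_i^+}\subseteq L_i\subseteq\Pi_{\le p_{i+1}^+}$.
This gives $L_{i-1}\le L_i$, and the rest of (P1) is clear.
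A subpath of $\Pi$ within $W_i$ with both ends in $J_i$ belongs to $L_i$.
If $O_{p_{i-1}}=0$, it has no arc in $L_{i-1}$, because its segments stay in $W_i$.
This proves (P2).

The inner nodes of a minimal skipping subpath, if there are any, form a pass through $I$ without portals.
Hence this subpath has no arc in $\Pi|F$, and it contains an arc of $\Gamma_p$.
As $\Pi$ has no node to the right of $W$, we obtain (P4).

For (P5), consider one pass through $I$, and sort the indices $j$ with $a_j\in\Pi$ on this pass in the order of the path.
All but the first and the last satisfy $a_j\in\Pi|F_j$.
The number of passes is at most $1+P(\Gamma_p)+P(\Gamma_{p'})$. \qed
\end{proof}

\subsection{The relaxation}

The \emph{observables} are the indicators $O_p$ and $\sigma(\Pi,F)$, together with the entries $\Phi(a)$ and the boundary $\partial\Phi$ of every possible piece or left part $\Phi$.
Each observable is specified by a bounded number of positions and nodes, and it takes values in an explicit set of polynomial size.
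The \emph{base system} consists of all instances of (P1)--(P5) and of the equations saying that $\partial\Phi$ is the boundary of $(\Phi(a))_a$.
It has polynomial size and is linear in the indicators of the events ``observable $=$ value''.

Let $r$ be a sufficiently large bounded number.
The variables of our LP form a \emph{local distribution} on the joint values of each set of at most $r$ observables.
We write $\tP$ and $\tE$ for the corresponding probabilities and expectations, and we extend $\tE$ linearly.
The constraints are the following:
\begin{itemize}
\item the local distributions agree on common observables,
\item each relation of the base system holds under $\tE$ after multiplication with the indicator of any event that fixes fewer than $r$ observables,
\item $\tE\,P(a)=f(a)$ for all arcs $a$,
\item $\tP[P\cap S=\emptyset]\ge\rho$ for all $S\subseteq T$ with $|S|\le k$.
\end{itemize}
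This LP has polynomial size, and it is feasible whenever $f\in\mathcal{R}_\rho$.
Since $f$ appears only on the right-hand side, a basic Farkas certificate of infeasibility is a refutation of $f$.
From now on, we fix a feasible solution.

\subsubsection*{Choosing the windows.}
Let $\Pi$ be a piece on the interval $W$.
For every interval $I\subseteq W$, we find by enumeration a frame $F(I)=(I,J(I))$ with
\begin{equation}\label{eq:portal}
\sum_{a\in T(I)}\zeta(a)\,\tE\big[\Pi(a)-(\Pi|F(I))(a)\big]\le\zeta(T(I))\cdot\frac{4B+2}{m}.
\end{equation}
If $\zeta(T(I))=0$, any frame will do.
Otherwise, draw $a_0,\dots,a_m$ independently from $T(I)$ in proportion to $\zeta$ and apply $\tE$ to (P5).
The $m+1$ summands have the same expectation, so a suitable frame exists.

We choose the windows from left to right.
Given $p_{i-1}$, let $p_i$ be the smallest $p>p_{i-1}$ with $\tE\,\sigma(\Pi,F((p_{i-1},p]))\le\gamma$, which exists by (P4).
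Let $W_i'$ be $W_i$ without its last position, and let $a_i^\ast$ be the arc of $T$ at that position, if there is one.
The set $J_i$ consists of $J(W_i)$, $J(W_i')$, and the ends of $a_i^\ast$.
By (P1) and (P3),
\begin{equation}\label{eq:rare}
\tE\,O_p\le B/\Lambda\le\gamma\qquad\text{and}\qquad\tP[Y_i\text{ is irregular}]\le2\gamma .
\end{equation}
If $W_i'\ne\emptyset$, then $\Pi_i:=\Pi|F(W_i')$ is a \emph{child} of $\Pi$.
By (P4) and the minimality of~$p_i$, we have $\tE\,\Pi_i(\Gamma_p)\le\tE\,\Pi(\Gamma_p)-\gamma$ for all $p\in W_i'$.
Hence the tree of pieces with root $P$ has at most $d$ levels.

\subsubsection*{A regularity lemma.}
A \emph{context} is a tuple $Z$ of random variables, each a function of one observable.
It is \emph{bounded} if its length and its number of possible values are bounded.
For a function $\psi$ of $Z$, let $\|\psi\|:=\tE|\psi|$.

Let $\alpha_S$ be the indicator of $P\cap S=\emptyset$.
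Let $K_\ell$ be the set of formal convex combinations of the $\alpha_S$ with $S\subseteq T$ and $|S|\le\ell$.
Since $\alpha_S\alpha_{S'}=\alpha_{S\cup S'}$, products of elements of $K_\ell$ and $K_{\ell'}$ lie in $K_{\ell+\ell'}$.
Moreover, $\tE\,v\ge\rho$ for all $v\in K_k$.
We say that $v$ is \emph{determined} by $Z$ if $Z$ contains $P(a)$ for all arcs $a$ occurring in $v$.

\begin{lemma}\label{lem:regular}
For every bounded context $Z_0$, we can compute bounded contexts $Z_1,\dots,Z_N$, each extending its predecessor, with the following property.
For all $\ell\le k$ and $v\in K_\ell$, there are $\hat v_1,\dots,\hat v_N\in K_\ell$ such that $\hat v_\kappa$ is determined by $Z_\kappa$ and
\[
\frac1N\sum_{\kappa=1}^N\big\|\tE[v\mid Z_\kappa]-\hat v_\kappa\big\|\le\gamma .
\]
\end{lemma}

\begin{proof}
Suppose that $Z_0,\dots,Z_j$ have been defined.
Two sets $S,S'\subseteq T$ with $|S|=|S'|\le k$ are in the same \emph{$j$-class} if, for all $j'\le j$, the functions $\tE[\alpha_S\mid Z_{j'}]$ and $\tE[\alpha_{S'}\mid Z_{j'}]$ agree after rounding down to multiples of $\gamma/2$.
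The number of $j$-classes is bounded.
For each class, choose an average $\mu$ of $N$ functions $\alpha_S$ from this class, repetitions allowed, that minimizes $\tE\mu^2$.
To obtain $Z_{j+1}$, add to $Z_j$ the observables $P(a)$ for all arcs occurring in these averages.

By convexity, it suffices to consider $v=\alpha_S$.
For $0\le j\le N$, let $\mu_j$ be the average chosen for the $j$-class of $S$.
All $2N$ functions in $\mu_j$ and $\mu_{j+1}$ come from this $j$-class.
Draw $N$ of them independently and uniformly.
The expected value of $\tE(\cdot)^2$ for their average is at most $\tE(\frac{\mu_j+\mu_{j+1}}2)^2+\frac1{4N}$, and by minimality it is at least $\tE\mu_j^2$.
The parallelogram identity thus gives
\[
\tE(\mu_{j+1}-\mu_j)^2\le2\big(\tE\mu_{j+1}^2-\tE\mu_j^2\big)+1/N .
\]
Summing over $j<N$ shows that the average of $\tE|\mu_{j+1}-\mu_j|$ is at most $\sqrt{3/N}=\gamma/2$.
Let $\hat v_\kappa:=\mu_{\kappa-1}$, which is determined by $Z_\kappa$.
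Then
\[
\tE[\alpha_S\mid Z_\kappa]-\hat v_\kappa=\tE[\alpha_S-\mu_\kappa\mid Z_\kappa]+\tE[\mu_\kappa-\mu_{\kappa-1}\mid Z_\kappa],
\]
and the first summand has absolute value at most $\gamma/2$ everywhere. \qed
\end{proof}

We also use the following measures of dependence and of uncertainty:
\begin{align*}
\dep(U,U'\mid Z)&:=\textstyle\sum_{z,y,y'}\tP[z]\,\big|\tP[y,y'\mid z]-\tP[y\mid z]\,\tP[y'\mid z]\big|,\\
\imp(U'\mid Z)&:=\textstyle1-\sum_{z,y'}\tP[z]\,\tP[y'\mid z]^2 .
\end{align*}
Here $z,y,y'$ range over the values of $Z,U,U'$.
The quantity $\imp(U'\mid Z)\in[0,1]$ does not increase when $Z$ is extended, and it vanishes exactly if $U'$ is a function of $Z$.
If $U'$ takes at most $w$ values, then Cauchy--Schwarz gives
\begin{equation}\label{eq:gain}
\begin{split}
\imp(U'\mid Z)-\imp(U'\mid Z,U)&=\textstyle\sum_{y'}\tE\big(\tP[y'\mid Z,U]-\tP[y'\mid Z]\big)^2\\
&\ge\dep(U,U'\mid Z)^2/w .
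\end{split}
\end{equation}

\subsection{Constructing the random flow}

We define three mutually recursive procedures.
Each call handles consecutive windows $W_{i+1},\dots,W_j$ of a piece $\Pi$ and has a bounded context $Z$ that contains~$\partial\Pi$.
It receives values of $Z$ and $Y_i$.
It returns a value of $Y_j$, an arc vector $g$, and a set $C$ of arcs of $T$ located in these windows.
To \emph{draw} a variable means to sample it from the local distribution, conditioned on the stated values.

\paragraph{\textsc{Piece}$(\Pi,Z)$.}
Call \textsc{Block}$(0,q,Z,H)$ on the windows of $\Pi$, with $Y_0=0$.

\paragraph{\textsc{Window}$(i,Z)$.}
This call handles $W_i$.
Let $Z^\ast:=(Z,O_{p_{i-1}},\partial\Pi_i,P(a_i^\ast))$, and draw $(Z^\ast,Y_i)$ given $(Z,Y_{i-1})$.
Obtain $g',C'$ from \textsc{Piece}$(\Pi_i,Z^\ast)$.
If $W_i'=\emptyset$, then $\Pi_i$, $g'$, and $C'$ are empty, and if $a_i^\ast$ does not exist, it is omitted.
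Let $C$ be $C'$, together with $a_i^\ast$ if $P(a_i^\ast)=1$.
Return $Y_i$, $C$, and
\[
g:=\begin{cases}
g'+\tE[L_i-L_{i-1}-\Pi_i\mid Z^\ast,Y_{i-1},Y_i]&\text{if }O_{p_{i-1}}=0,\\
\tE[L_i-L_{i-1}\mid Z^\ast,Y_{i-1},Y_i]&\text{otherwise.}
\end{cases}
\]

\paragraph{\textsc{Block}$(i,j,Z,h)$.}
This call handles $W_{i+1},\dots,W_j$, and it requires
\begin{equation}\label{eq:pre}
\imp(\bar Y_l\mid Z)\le h\gamma^2/w\qquad\text{for all }i\le l\le j .
\end{equation}
Apply Lemma~\ref{lem:regular} with $Z_0=Z$.
Then divide the windows into \emph{subblocks}, each with its own context $Z'$, and \emph{gaps}:
\begin{itemize}
\item If $h=0$, every window is a subblock with context $Z':=Z_N$.
\item If $h>0$, let $l_0:=i$. While $l_c<j$, let $l_{c+1}$ be the smallest $l\in(l_c,j]$ with $\dep(\bar Y_{l_c},\bar Y_l\mid Z_\kappa)\le\gamma$ for all $\kappa\in[N]$, or $j$ if there is none. The windows with indices in $(l_c,l_{c+1}]$ form the $c$-th \emph{stretch}. Choose a residue class of $c$ modulo $M$ whose stretches contain the least $\zeta$-weight of arcs of $T$. These stretches are the gaps. The maximal runs of other stretches are the subblocks. The context $Z'$ of a subblock consists of $Z_N$ and the at most $M$ variables $\bar Y_{l_c}$ at the ends of its stretches.
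\end{itemize}
Choose $\kappa\in[N]$ uniformly, draw $Z_\kappa$ given $(Z,Y_i)$, and proceed from left to right.
At a gap from $l$ to $l'$, draw $Y_{l'}$ given $(Z_\kappa,Y_l)$ and add $\tE[L_{l'}-L_l\mid Z_\kappa,Y_l,Y_{l'}]$ to~$g$.
At a subblock starting from $l$, draw a fresh value of $Z'$ given $(Z_\kappa,Y_l)$.
Call \textsc{Window} if $h=0$, and \textsc{Block} with parameter $h-1$ otherwise, in both cases with context $Z'$.
Add the returned vector to $g$ and the returned set to $C$, and continue with $Z_\kappa$ and the returned boundary.

\subsection{Analysis}

Condition \eqref{eq:pre} is trivial for $h=H$, and it is passed on to the subblocks.
Indeed, each $\bar Y_l$ of a subblock either belongs to $Z'$, or $l_c<l<l_{c+1}$ and $\dep(\bar Y_{l_c},\bar Y_l\mid Z_\kappa)>\gamma$ for some $c$ and $\kappa$.
In the latter case, $Z'$ contains $Z_\kappa$ and $\bar Y_{l_c}$, so \eqref{eq:gain} applies.

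The recursion has depth at most $d(H+3)$, and calls of equal depth handle disjoint intervals.
Consequently, all contexts are bounded, a bounded $r$ suffices for the algorithm and its analysis, and the running time is polynomial.
Note that the subblocks and their contexts do not depend on $\kappa$ or on any sampled value.

In the following two lemmas, we assume that the input $(Z,Y_i)$ of the call follows the local distribution.
The symbols $\Pr$ and $\E$ refer to the actual random experiment.

\begin{lemma}\label{lem:valid}
Every call satisfies $g\ge0$, $\partial g=Y_j-Y_i$, and $\E[g\mid Z]=\tE[L_j-L_i\mid Z]$.
The pair $(Z,Y_j)$ follows the local distribution.
So do the inputs of all subcalls, even after conditioning on $\kappa$.
\end{lemma}

\begin{proof}
We use induction on the recursion.
If some variables follow the local distribution and we draw further variables given them, then all of them together follow the local distribution.
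This proves the last two claims.
In particular, \textsc{Piece} ends with $Y_q$ equal to the value of $\partial\Pi$ in $Z$.

The conditional expectations added to $g$ are nonnegative by (P1) and (P2).
Their boundaries are prescribed by the values we condition on, and these boundaries telescope.
In \textsc{Window}, induction gives $\partial g'=\partial\Pi_i$ and $\E[g'\mid Z^\ast]=\tE[\Pi_i\mid Z^\ast]$.
Hence $\partial g=Y_i-Y_{i-1}$ and $\E[g\mid Z^\ast]=\tE[L_i-L_{i-1}\mid Z^\ast]$ in both cases.
Since each context extends the context of the caller, the claim on $\E[g\mid Z]$ follows by averaging. \qed
\end{proof}

The next lemma is the heart of the proof.
An error is incurred only where $S$ is split among several subblocks, so the total error does not depend on the depth of the recursion.

\begin{lemma}\label{lem:profile}
Let $S\subseteq T$ with $1\le|S|\le k$ be located in the windows of a call.
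Then there is $v\in K_{|S|}$ with
\[
\big\|\Pr[C\cap S=\emptyset\mid Z]-\tE[v\mid Z]\big\|\le11\gamma\,(|S|-1).
\]
\end{lemma}

\begin{proof}
We use induction on the recursion.
If no arc of $S$ is passed to a subcall, the corresponding factor below is $\alpha_\emptyset=1$ and has no error.

For \textsc{Window}, let $v'$ be given by the induction hypothesis for $S\setminus\{a_i^\ast\}$ and the context $Z^\ast$.
If $a_i^\ast\notin S$, take $v:=v'$.
Otherwise take $v:=v'\alpha_{\{a_i^\ast\}}$, and note that the second factor is a function of $Z^\ast$ that indicates $a_i^\ast\notin C$.
In both cases the bound holds for $Z^\ast$, and averaging down to $Z$ does not increase the norm.

For \textsc{Block}, the arcs of $S$ in gaps never belong to $C$ and can be ignored.
Let $S_1,\dots,S_c$ be the nonempty intersections of $S$ with the subblocks, from left to right, and let $E_b$ be the event $C\cap S_b=\emptyset$.
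The induction hypothesis provides $v_b\in K_{|S_b|}$, which does not depend on $\kappa$.
As $Z'$ extends $Z_\kappa$, we have, for every $\kappa$,
\begin{equation}\label{eq:child}
\big\|\Pr[E_b\mid\kappa,Z_\kappa]-\tE[v_b\mid Z_\kappa]\big\|\le11\gamma\,(|S_b|-1).
\end{equation}
If $c=1$, we average and take $v:=v_1$. So let $c\ge2$.

Fix $\kappa$ and $b\ge2$, and let $Y_{l'}$ be the boundary received by the subblock of $S_b$.
If $h>0$, let $l$ be the start of the gap preceding this subblock.
If $h=0$, let $l:=l'$.
In both cases $\dep(\bar Y_l,\bar Y_{l'}\mid Z_\kappa)\le\gamma$; for $h=0$ this holds because $\bar Y_l$ is a function of $Z$.
The sum defining $\dep(Y_l,Y_{l'}\mid Z_\kappa)$ has the same terms for pairs of regular values.
By \eqref{eq:rare}, each of the two measures compared in it gives the remaining pairs mass at most $4\gamma$.
Hence $\dep(Y_l,Y_{l'}\mid Z_\kappa)\le9\gamma$.

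Given $Z_\kappa$ and $Y_l$, the value $Y_{l'}$ follows the local conditional distribution, independently of $E_1,\dots,E_{b-1}$.
Given $Z_\kappa$ and $Y_{l'}$, the event $E_b$ is independent of everything before it.
If $Y_{l'}$ were drawn given $Z_\kappa$ alone, $E_b$ would be conditionally independent of $E_1,\dots,E_{b-1}$ and would keep its conditional probability.
This replacement changes conditional probabilities by at most $9\gamma$ in norm.
Applying it for $b=c,\dots,2$ yields
\begin{equation}\label{eq:indep}
\Big\|\Pr[E_1\cap\dots\cap E_c\mid\kappa,Z_\kappa]-\prod_{b=1}^c\Pr[E_b\mid\kappa,Z_\kappa]\Big\|\le9\gamma\,(c-1).
\end{equation}

Apply Lemma~\ref{lem:regular} to each $v_b$ to obtain $\hat v_{b,\kappa}$, and let
\[
v:=\frac1N\sum_{\kappa=1}^N\prod_{b=1}^c\hat v_{b,\kappa}\ \in K_{|S|}.
\]
All factors take values in $[0,1]$, and the $\kappa$-th product is determined by $Z_\kappa$.
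We can therefore replace the factors in \eqref{eq:indep} one by one, using \eqref{eq:child} and Lemma~\ref{lem:regular}, and then average over $\kappa$ and down to $Z$.
The total error is at most
$9\gamma(c-1)+11\gamma(|S|-c)+\gamma c\le11\gamma(|S|-1)$. \qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:rounding}.}
Call \textsc{Piece} for $P$, with the constant context $\partial P$.
By Lemma~\ref{lem:valid}, $g$ is a unit flow with $\E g=f$.
Drawing $Q$ from $g$ gives (i).
Lemma~\ref{lem:profile}, applied to $S\cap T$, gives $\Pr[C\cap S=\emptyset]\ge\tE v-11\gamma k\ge\rho-\eps$, which is (ii).

For (iii), define the \emph{loss} of a call on a piece $\Pi$ as
\[
\textstyle\sum_a\zeta(a)\big(\tE\,\Pi(a)-\E\big[g(a)\,\mathbf{1}[a\in C]\big]\big),
\]
where $a$ ranges over the arcs of $T$ in its windows.
Let $\omega$ be the total $\zeta$-weight of these arcs.
The loss of \textsc{Block} exceeds the sum of the losses of its subcalls by at most $\omega/M$, the weight of its gaps, and it does not exceed this sum if $h=0$.

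Now consider \textsc{Window}.
Passing from $\Pi$ to $\Pi_i$ costs at most $\omega(4B+2)/m$ by~\eqref{eq:portal}.
Discarding $g'$ in case of overflow costs each arc $a$ at most $\tE[\Pi_i(a)O_{p_{i-1}}]\le B/\Lambda$.
For $a=a_i^\ast$, relations (P1) and (P2) give
\[
\E\big[g(a)\,\mathbf{1}[a\in C]\big]=\tE\big[(L_i(a)-L_{i-1}(a))\,P(a)\big]\ge\tE\,\Pi(a)-B/\Lambda .
\]
There are at most $d$ levels of pieces, so the loss of the root call is at most
\[
d\,\Big(\frac HM+\frac{4B+2}m+\frac B\Lambda\Big)\le3\gamma\le\eps .
\]
This loss equals $\sum_{a\in T}\zeta(a)\,\E[g(a)\mathbf{1}[a\notin C]]$, which bounds the expectation in~(iii). \qed

\section{NP-hardness of the gate game}\label{sec:game}

We turn to Theorem~\ref{thm:hard}. The auxiliary notation of the previous two sections is no longer in force.

A \emph{gate game} has three \emph{rooms}, each a sequence of \emph{gates}, and several \emph{modules}.
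A module has a \emph{mass}, and it partitions every room into intervals called \emph{sections}.
Each section has a set of \emph{jumps}.
A jump is a subinterval of its section and may have a capacity.
A \emph{route} of the module selects at most one jump in each section, and it \emph{clears} the gates in the selected jumps.
A \emph{strategy} assigns nonnegative weights to the routes.
The total weight in each module must not exceed its mass, and the weight of the routes selecting a jump must not exceed its capacity.

A \emph{triple} consists of one gate from each room.
The value of a strategy is the minimum, over all triples, of the total weight of the routes that clear all three gates.
The value of the game is the maximum value of a strategy.

\begin{theorem}\label{thm:game}
There is a constant $\delta>0$ such that it is NP-hard to distinguish gate games with five modules and value at least $1$ from those with value at most $1-\delta$.
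\end{theorem}

We reduce from the following problem.

\begin{theorem}[\cite{Pet94}; see also~\cite{GS13}]\label{thm:petrank}
There is a constant $\delta_0>0$ such that it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least a $\delta_0$-fraction of the edges monochromatic.
\end{theorem}

As an intermediate step, we use \emph{typed} games.
Here each gate has a type, and only triples of three gates of the same type count towards the value.

\subsubsection*{Constructing a typed game.}
Let a graph be given.
An \emph{item} is a triple $i=(e,v,\phi)$, where $e$ is an edge, $v$ is an end of $e$, and $\phi$ is one of the six proper $3$-colorings of the ends of $e$.
Let $n$ be the number of items and $\ell:=8\lceil\log_2n\rceil$.
A Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^{0.82\ell}$ points.
We can thus greedily assign words $c(i)\in\{0,1\}^\ell$ of pairwise distance at least $\ell/4$ to the items.
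A \emph{label} is an element $\lambda\in[\ell]\times\{0,1\}$.
Let $\mathcal{L}_i^1:=\{(j,c(i)_j):j\in[\ell]\}$, and let $\mathcal{L}_i^2$ be the set of the other $\ell$ labels.
Then $\mathcal{L}_i^1\cap\mathcal{L}_i^2=\emptyset$, whereas $|\mathcal{L}_i^1\cap\mathcal{L}_{i'}^2|\ge\ell/4$ for $i\ne i'$.

The types are $0$ and the pairs $(\lambda,h)$ with $h\in\{1,2\}$.
The rooms are as follows.
\begin{itemize}
\item Room $h\in\{1,2\}$ has a \emph{block} for each item $i$. The block consists of a \emph{test gate} of type $(\lambda,h)$ for each $\lambda\in\mathcal{L}_i^h$, followed by a \emph{main gate} of type $0$. The blocks are sorted by $(v,\phi(v))$ in room~1 and by $(e,\phi)$ in room~2. They are followed by one \emph{dummy gate} of each type $(\lambda,3-h)$.
\item Room 3 has two consecutive \emph{selector gates} of types $(\lambda,1)$ and $(\lambda,2)$ for each label $\lambda$. They are followed by $\ell/4$ \emph{damping gates} of type $0$.
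\end{itemize}

The \emph{label module} has mass $2\ell$.
Every block is a section with $\ell$ jumps of capacity $1$, one from each test gate up to and including the main gate.
The dummy gates of a room form a section with one jump covering all of them.
The selector gates form a section with one jump for each label, covering its two gates.
The damping gates form a section with one jump for each gate.

The \emph{coloring module} has mass $6$.
In room~1, the blocks of a vertex $v$ form a section with three jumps, one for each value of $\phi(v)$.
In room~2, the blocks of an edge $e$ form a section with six jumps, one for each $\phi$.
The damping gates form a section with one jump covering all of them.
The dummy and selector gates lie in sections without jumps.

\begin{lemma}\label{lem:typed}
If the graph is $3$-colorable, then the typed game has value at least~$1$.
If the value exceeds $1-\delta_1$, then some $3$-coloring leaves at most an $18\delta_1$-fraction of the edges monochromatic.
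\end{lemma}

\begin{proof}
Suppose that the graph is $3$-colorable.
For each label $\lambda$, put weight $1$ on the following random route of the label module.
It selects the selector jump of $\lambda$, all jumps starting at a test gate of $\lambda$, both dummy jumps, and a uniformly random damping jump.
In the coloring module, put weight $1$ on each of the six routes given by permuting the colors of a proper coloring; these routes also select the damping jump.
Triples of type $(\lambda,h)$ are cleared by the routes of~$\lambda$.
A triple of type $0$ with main gates of items $i\ne i'$ is cleared with weight at least $(\ell/4)\cdot(4/\ell)=1$ in the label module.
If $i=i'=(e,v,\phi)$, it is cleared by the permutation that agrees with $\phi$ on $e$.

Conversely, consider a strategy of value greater than $1-\delta_1$, an item $i$, and $h\in\{1,2\}$.
Say that a route of the label module \emph{has label} $\lambda$ if it selects the selector jump of $\lambda$; each route has at most one label.
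For each $\lambda\in\mathcal{L}_i^h$, routes with label $\lambda$ of weight at least $1-\delta_1$ clear the test gate of $\lambda$ in the block of $i$, because the coloring module clears no selector gate.
These routes also clear the main gate of the block.
The jumps containing this main gate have total capacity $\ell$.
Hence the routes that clear it without having a label in $\mathcal{L}_i^h$ weigh at most $\delta_1\ell$.

Since $\mathcal{L}_i^1\cap\mathcal{L}_i^2=\emptyset$, the label module clears both main gates of $i$ with weight at most $2\delta_1\ell$.
For some damping gate, it therefore clears the resulting triple with weight at most $8\delta_1$.
So the coloring module clears both main gates of $i$ with weight at least $1-9\delta_1$.

Now fix $e$ and $v\in e$, and sum over the six choices of $\phi$.
This shows that routes of weight at least $6(1-9\delta_1)$ make consistent selections for $e$ and $v$.
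As the mass is $6$, routes of weight at least $6(1-18\delta_1)$ are consistent at both ends of $e$.
The selections of such a route in room~1 color $e$ properly.
Averaging over the edges gives the claim. \qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:game}.}
Let $\delta_1:=\delta_0/19$ and $\beta:=\lceil6/\delta_1\rceil$.
Number the types $0,\dots,L$, where $L=4\ell$, and note that $\beta^L$ is polynomial in $n$.
Replace every gate by a \emph{group} of $\beta^L$ consecutive copies, and extend the sections and jumps accordingly.
Add three modules $j=1,2,3$ of mass $\beta^{L-1}$, in which every group is a section.
In module $j$, a group of type $\tau$ is partitioned into jumps of equal length, without capacities.
Their number is $\beta^\tau$ in room $j$, it is $\beta^{L-\tau}$ in room $j+1$ (modulo $3$), and it is $1$ in the remaining room.
Finally, forget the types.

Suppose that the typed game has value at least $1$.
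Let each new module spread its mass over independent uniform choices of jumps.
Module $j$ then clears a triple of former types $\tau_1,\tau_2,\tau_3$ with weight $\beta^{\tau_{j+1}-\tau_j-1}$.
Unless all three types agree, this is at least $1$ for some $j$.
So the new game has value at least $1$.

Suppose that the typed game has value at most $1-\delta_1$, and consider any strategy.
There are three groups of equal type whose triples the old modules clear with weight at most $1-\delta_1$.
Choose a uniformly random copy from each of them.
Every route of a new module clears these copies with probability at most $\beta^{-L}$.
So the value is at most $1-\delta_1+3/\beta\le1-\delta_1/2$.
The theorem follows with $\delta:=\delta_1/2$ from Theorem~\ref{thm:petrank} and Lemma~\ref{lem:typed}. \qed

\section{Reducing the gate game to MRF}\label{sec:simulation}

Consider a gate game with five modules and at most $n$ gates per room, and let $\delta$ be as in Theorem~\ref{thm:game}.
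We set
\[
\eta:=\tfrac1{20},\quad E:=\lceil1200/\delta\rceil,\quad k:=20E+1,\quad b:=k-60,\quad M:=\lceil2400n/\delta\rceil .
\]
Thus $k$ is a constant.
The idea is to let the planner send a very large flow along the routes of the game.
Additional flows in the opposite direction will make it unattractive to cut this flow completely.

\subsubsection*{Constructing an MRF instance.}
Arcs without a stated capacity receive a polynomially large capacity that accommodates the flow in Lemma~\ref{lem:yes}.

\paragraph{Ladders.}
The \emph{ladder} of a module in a room with gates $1,\dots,n'$ has nodes $(g,\uparrow)$ and $(g,\downarrow)$ for $0\le g\le n'$.
Each gate $g$ has two \emph{gate arcs}, from $(g-1,\uparrow)$ to $(g,\uparrow)$ and from $(g-1,\downarrow)$ to $(g,\downarrow)$.
A jump $[g,g']$ gives an arc from $(g-1,\uparrow)$ to $(g',\downarrow)$, whose capacity is $\eta M^2$ times that of the jump.
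If $g$ ends a section, there is an arc from $(g,\downarrow)$ to $(g,\uparrow)$.
A path from $(0,\uparrow)$ to $(n',\uparrow)$ uses at most one jump per section, every such selection of jumps is realized by a path, and the path avoids the gate arcs of exactly the cleared gates.

\paragraph{Corridors.}
The \emph{corridor} of a module in a room has nodes $p_0,\dots,p_M$ and $q_0,\dots,q_M$.
For each \emph{index} $m\in[M]$, it has two \emph{lane arcs} $(p_{m-1},p_m)$ and $(q_{m-1},q_m)$ and a copy of the ladder.
This copy is entered at $(0,\uparrow)$ by an arc from $p_{m-1}$, whose capacity is $\eta M^2$ times the mass of the module.
It is left at $(n',\uparrow)$ by an arc to $q_m$.
We subdivide every gate arc and lane arc twice, and the middle third keeps the name.
For a room, an index $m$, and a gate $g$, the \emph{barrier} $(m,g)$ consists of the lane arcs of index $m$ and the gate arcs of $g$ with index $m$, over all five modules.
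It has $20$ arcs.

\paragraph{Bundles.}
The three corridors of each module are joined in series by four \emph{bundles} of $E$ parallel arcs.
The first bundle leads from $s$ to $p_0$ in room~1.
The two \emph{inner} bundles lead from $q_M$ in one room to $p_0$ in the next.
The last bundle leads from $q_M$ in room~3 to $t$.
There are \emph{taps} of capacity $E$ from $s$ to each node $q_M$ and from each node $p_0$ to $t$.
Thus an inner bundle has two taps, and each other bundle has one.

\paragraph{Hubs.}
Each room has \emph{main hubs} $h_0,\dots,h_M$ and \emph{minor hubs} $h_{m,g}$ for all indices $m$ and gates $g$.
Each hub is an arc of capacity $20$ on two new nodes, and it is shared by all modules.
To \emph{connect} one arc to another means to add an arc from the head of the former to the tail of the latter.
We add arcs from $s$ to the tail of $h_M$ and from the head of $h_0$ to $t$.
For each index $m$, we connect
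\begin{itemize}
\item $h_m$ to the lane arcs of index $m$, and these to $h_{m-1}$,
\item $h_m$ to the gate arcs of the last gate with index $m$,
\item the gate arcs of $g$ with index $m$ to $h_{m,g}$,
\item $h_{m,g}$ to the gate arcs of $g-1$ with index $m$ for $g>1$, and $h_{m,1}$ to $h_{m-1}$.
\end{itemize}

\paragraph{Switch.}
A further node $v$ is entered from $s$ by a \emph{switch arc} and by a \emph{supply arc} of capacity $G:=b-1+\eta$.
It is left by $b$ parallel \emph{drain arcs} to $t$.

Finally, every arc other than the barrier, bundle, switch, and drain arcs is split into $2k$ parallel copies that share its capacity equally.
We keep referring to these copies as a single arc and spread flow evenly over them.

\subsubsection*{Analysis.}

\begin{lemma}\label{lem:yes}
If the game has value at least $1$, then $\OPT\ge k-1+\eta-\delta\eta/20$.
\end{lemma}

\begin{proof}
We add up three flows.
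The \emph{switch flow} sends $k$ units through each drain arc via the switch arc.
The \emph{module flow} sends $\eta M^3$ times the weight of each route of an optimal strategy along this route.
It uses a uniformly random ladder copy in each room and a uniformly random arc in each bundle, all chosen independently.
For any choice of one barrier per room, at least $\eta$ units of module flow avoid all three barriers.
The \emph{base flow} consists of the following parts.
\begin{itemize}
\item $G$ units use the supply arc and are spread evenly over the drain arcs.
\item One unit passes through each bundle arc, using the taps of its bundle.
\item In each room, $20$ units run from $h_M$ to $h_0$ through the hubs. At each index, they take each of the ten lane arcs with probability $1/20$. Otherwise they pass through the minor hubs, using a uniformly random gate arc of each gate. All choices are independent.
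\end{itemize}
The base flow has value $G+(k-1)+60=2(k-1)+\eta$.
It puts at most $1$ on every arc, at most $1/2$ on every copy of a split arc, and nothing on the switch arc.
Two barrier arcs in the same room share at least $\eta$ units of base flow unless they lie in a common barrier.
Indeed, they share $1/20$ if their indices differ, and $1/10$ if they belong to different gates with the same index.

Let $S\in\scen$.
If $S$ contains the switch arc, then at least $k-1+\eta$ units of base flow survive.
If $S$ contains neither the switch arc nor all drain arcs, then at least $k$ units of switch flow survive.
Otherwise, $S$ consists of the drain arcs and a set $S'$ of at most $60$ further arcs.
If $S'$ destroys at most $60-\eta$ units of base flow, then again $k-1+\eta$ units survive.

In the remaining case, $S'$ contains only barrier and bundle arcs, and no two of them share $\eta$ units of base flow.
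So the arcs of $S'$ in each room lie in a single barrier.
At least $\eta(1-60/E)\ge\eta-\delta\eta/20$ units of module flow survive, in addition to $k-1$ units of base flow. \qed
\end{proof}

For the converse, we need to control paths that mix the different roles.

\begin{lemma}\label{lem:paths}
Consider a path within one room.
\begin{enumerate}
\item[(a)] If it starts with $h_M$ and ends with $h_0$, then it uses all main hubs and meets all barriers of the room.
\item[(b)] If it leads from a node $p_0$ to a node $q_M$ and uses $h$ main hubs, then it avoids the lane arcs of at most $h+1$ indices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le m\le M$, let $U_m$ consist of the head of $h_m$, the ends of $h_i$ and the nodes $p_i,q_i$ for $i<m$, and all nodes of the lane arcs, ladders, and minor hubs of index at most $m$.
Within the room, only $h_m$ enters $U_m$.
Given a barrier $(m,g)$, add the following nodes to $U_{m-1}$: the tail of $h_{m-1}$, the nodes $p_{m-1}$ and $q_{m-1}$, the heads of the barrier's arcs, the ends of $h_{m,g'}$ for $g'\le g$, and the nodes $(g',\uparrow),(g',\downarrow)$ and ends of gate arcs with index $m$ and $g'<g$.
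Within the room, only the barrier's arcs enter the resulting set.
This proves (a).

A path as in (b) has to leave each $U_m$ with $m\in[M]$.
It can do so only directly after a lane arc of index $m$, or by the arc from a ladder to $q_m$.
After an arc of the latter kind, it cannot reach another ladder without using a main hub.
So it contains at most $h+1$ such arcs. \qed
\end{proof}

\begin{lemma}\label{lem:no}
If the game has value at most $1-\delta$, then $\OPT\le k-1+\eta-\delta\eta/10$.
\end{lemma}

\begin{proof}
Let $x\in X$.
Call a path \emph{pure} if it avoids $v$, all hubs, and all taps.
A pure path stays in one module and traverses exactly one ladder in each room, so it defines a route.
Dividing the flow on pure paths by $\eta M^3$ gives a strategy.
Choose a triple $(g_1,g_2,g_3)$ that this strategy clears with weight at most $1-\delta$.

Let $S_0$ consist of the switch arc and all bundle arcs.
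Let $S_1$ consist of the drain arcs and the barrier $(m_j,g_j)$ in each room $j$, where $m_1,m_2,m_3\in[M]$ are uniform and independent.
Both sets have $k$ arcs.
With
\[
\pi(P):=4\cdot\mathbf{1}[P\cap S_0=\emptyset]+\Pr[P\cap S_1=\emptyset],
\]
we have $5\val(x)\le\sum_P\pi(P)x_P$.
A pure path meets $S_0$.
It avoids $S_1$ only if its route clears the triple and its three ladders have the indices $m_1,m_2,m_3$.
So the pure paths contribute at most $\eta(1-\delta)$ to the sum.

We charge the other paths to prices $y$ on the arcs.
The supply arc has price~$4$.
The main hubs $h_0$ and $h_M$ have price $1$, the other main hubs $2/(M-1)$, and the minor hubs $M^{-3}$.
The taps of inner bundles have price $1/2$, and the other taps have price $1$.
All remaining arcs are free.
We claim that $\pi(P)\le y(P)$ for every path $P$ that is not pure.
\begin{itemize}
\item If $P$ visits $v$, then $\pi(P)=y(P)\in\{0,4\}$.
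\item Suppose that $P$ avoids $v$ and all bundles. Only bundle arcs leave a node $q_M$ or enter a node $p_0$, so $P$ uses no tap. It therefore runs from $h_M$ to $h_0$ in one room, and Lemma~\ref{lem:paths}(a) gives $\pi(P)=4\le y(P)$.
\item Otherwise $\pi(P)=\Pr[P\cap S_1=\emptyset]\le1$, and we may assume $y(P)<1$. Then $P$ uses no hub $h_0$ or $h_M$, and at most one tap, which belongs to an inner bundle. Hence $P$ crosses at least one room from a node $p_0$ to a node $q_M$, and it crosses every room in which it uses a hub. We apply Lemma~\ref{lem:paths}(b). If $P$ uses $h\ge1$ main hubs in some room, then $\pi(P)\le(h+1)/M\le y(P)$. If it uses no main hub but a tap, then $\pi(P)\le1/M\le y(P)$. If it uses neither, then it crosses all three rooms and uses a minor hub, so $\pi(P)\le M^{-3}\le y(P)$.
\end{itemize}
The claim gives
\begin{align*}
5\val(x)&\le\eta(1-\delta)+\textstyle\sum_au_ay_a\\
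&\le\eta(1-\delta)+4G+4\cdot60+20E+60n/M^2\\
&\le5(k-1+\eta)-\delta\eta/2 ,
\end{align*}
where we used $G+60=k-1+\eta$, $20E=k-1$, and $60n/M^2\le\delta\eta/2$. \qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:hard}.}
Let $k_0:=20E+1$.
By Theorem~\ref{thm:game} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, it is NP-hard to distinguish two values of $\OPT$ that are smaller than $k_0$ and differ by $\delta\eta/20$.
This proves the claim for budget $k_0$, with $\eps_0:=\delta\eta/(20k_0)$.
For a budget $k>k_0$, add $k-k_0$ arcs of capacity $k_0$ from $s$ to $t$.
The interdictor has to delete all of them to keep the surviving flow below $k_0$, so $\OPT$ is unchanged. \qed

\section{Conclusion}

For constant budgets, MRF can be approximated arbitrarily well relative to the flow that is sent, but in general not relative to the flow that survives.
Several questions remain open.

The constant $k_0$ in Theorem~\ref{thm:hard} is large, and we do not know whether MRF has a PTAS for $k=2$.
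Our hardness proof multiplies the probabilities of several rare events, which seems to require more than two failures.

We also do not determine the best multiplicative ratio for fixed $k$.
The gap in Theorem~\ref{thm:hard} does not grow with $k$.
Is there an absolute constant $c>0$ such that, for every fixed $k$, MRF has a polynomial-time $c$-approximation?

Finally, the exponent in the running time of Theorem~\ref{thm:scheme} grows extremely fast with $k/\eps$, because Lemma~\ref{lem:regular} is applied at every level of the recursion.
It would be interesting to obtain the same guarantee in time $F(k,\eps)$ times a fixed polynomial.

\begin{thebibliography}{99}

\bibitem{ACN01}
Aneja, Y.P., Chandrasekaran, R., Nair, K.P.K.: Maximizing residual flow under an arc destruction. Networks \textbf{38}, 194--198 (2001)

\bibitem{Aro98}
Arora, S.: Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. Journal of the ACM \textbf{45}, 753--782 (1998)

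\bibitem{AHK12}
Arora, S., Hazan, E., Kale, S.: The multiplicative weights update method: a meta-algorithm and applications. Theory of Computing \textbf{8}, 121--164 (2012)

\bibitem{BSHI16}
Baffier, J.F., Suppakitpaisarn, V., Hiraishi, H., Imai, H.: Parametric multiroute flow and its application to multilink-attack network. Discrete Optimization \textbf{22}, 20--36 (2016)

\bibitem{Bak94}
Baker, B.S.: Approximation algorithms for NP-complete problems on planar graphs. Journal of the ACM \textbf{41}, 153--180 (1994)

\bibitem{BRS11}
Barak, B., Raghavendra, P., Steurer, D.: Rounding semidefinite programming hierarchies via global correlation. In: FOCS, pp. 472--481 (2011)

\bibitem{BNO16}
Bertsimas, D., Nasrabadi, E., Orlin, J.B.: On the power of randomization in network interdiction. Operations Research Letters \textbf{44}, 114--120 (2016)

\bibitem{BNS13}
Bertsimas, D., Nasrabadi, E., Stiller, S.: Robust and adaptive network flows. Operations Research \textbf{61}, 1218--1242 (2013)

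\bibitem{CFLP00}
Carr, R.D., Fleischer, L.K., Leung, V.J., Phillips, C.A.: Strengthening integrality gaps for capacitated network design and covering problems. In: SODA, pp. 106--115 (2000)

\bibitem{CZ17}
Chestnut, S.R., Zenklusen, R.: Hardness and approximation for network flow interdiction. Networks \textbf{69}, 378--387 (2017)

\bibitem{DM20}
Disser, Y., Matuschke, J.: The complexity of computing a robust flow. Operations Research Letters \textbf{48}, 18--23 (2020)

\bibitem{DC07}
Du, D., Chandrasekaran, R.: The maximum residual flow problem: NP-hardness with two-arc destruction. Networks \textbf{50}, 181--182 (2007)

\bibitem{GLS}
Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{GS13}
Guruswami, V., Sinop, A.K.: Improved inapproximability results for maximum $k$-colorable subgraph. Theory of Computing \textbf{9}, 413--435 (2013)

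\bibitem{MS14}
Malliaris, M., Shelah, S.: Regularity lemmas for stable graphs. Transactions of the American Mathematical Society \textbf{366}, 1551--1585 (2014)

\bibitem{MOR13}
Marx, D., O'Sullivan, B., Razgon, I.: Finding small separators in linear time via treewidth reduction. ACM Transactions on Algorithms \textbf{9}, 30:1--30:35 (2013)

\bibitem{Mat25}
Matuschke, J.: Stronger hardness for maximum robust flow and randomized network interdiction. arXiv:2511.06505 (2025)

\bibitem{Pet94}
Petrank, E.: The hardness of approximation: gap location. Computational Complexity \textbf{4}, 133--157 (1994)

\bibitem{PQ80}
Picard, J.C., Queyranne, M.: On the structure of all minimum cuts in a network and applications. Mathematical Programming Study \textbf{13}, 8--16 (1980)

\bibitem{RT12}
Raghavendra, P., Tan, N.: Approximating CSPs with global cardinality constraints using SDP hierarchies. In: SODA, pp. 373--387 (2012)

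\bibitem{SA90}
Sherali, H.D., Adams, W.P.: A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. SIAM Journal on Discrete Mathematics \textbf{3}, 411--430 (1990)

\bibitem{Sim90}
Simon, I.: Factorization forests of finite height. Theoretical Computer Science \textbf{72}, 65--94 (1990)

\end{thebibliography}

\end{document}
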